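\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\vmo}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The sharp multiparameter Jones--Journ\'e theorem]{The sharp range of the multiparameter Jones--Journ\'e theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp size condition on the multiparameter square function under which almost everywhere convergence implies convergence in distributions, and we localize the result to arbitrary measurable sets. We also disprove the conjecture of Pipher and Treil on dual function spaces, and prove it for local Hardy spaces built over Banach function lattices.
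\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $L^1$ can have one limit almost everywhere and a different one in the sense of distributions. Jones and Journ\'e \cite{JJ} showed that this cannot happen in the Hardy space $H^1$, a fact which is used in the theory of compensated compactness \cite{CLMS}. Pipher and Treil \cite{PT} proved the same for the product Hardy space on
\[
\R^N=\R^{n_1}\times\dots\times\R^{n_d}:
\]
if $\|f_n\|_{H^1}\le1$ and $f_n\to f$ a.e., then $\|f\|_{H^1}\le 1$ and $f_n\to f$ weak-star. Lee, Li and Ward \cite{LLW} carried their theorem over to products of spaces of homogeneous type. In all these results the square functions $Sf_n$ are bounded in $L^1$.

Here we determine, in the Euclidean setting, how far this hypothesis can be relaxed. The difference between the two limits turns out to be controlled by the weak-$L^1$ tail of $Sf_n$, measured along any sequence of levels tending to infinity. Below, $S$ is either the dyadic square function used in \cite{PT} or its smooth counterpart; the corresponding test functions are specified in Section~\ref{sec:def}.

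\begin{thm}\label{thm:main}
Let $0<p\le1$ and $2\le q<\infty$. Suppose that $f_n\in L^1+L^q$ converge a.e.\ to a finite function $f$, and that
\begin{equation}\label{eq:apriori}
\sup_n\int\min\{(Sf_n)^p,(Sf_n)^q\}\,dx<\infty .
\end{equation}
Put
\[
\gamma=\liminf_{\la\to\infty}\ \la\,\limsup_{n\to\infty}|\{Sf_n>\la\}|.
\]
\begin{itemize}
\item[(a)] If $f\in L^1+L^q$, then for every test function $\p$
\[
\limsup_{n\to\infty}\Bigl|\int(f_n-f)\p\,dx\Bigr|\le C\gamma\|\p\|_\infty,
\]
where $C$ depends only on $p$, the dimensions and the choice of $S$.
\item[(b)] If $\gamma=0$, then $f_n$ converges in distributions, whether or not $f$ is locally integrable.
\end{itemize}
\end{thm}

Condition \eqref{eq:apriori} is mild: it holds if $Sf_n$ is bounded in $L^p$, however small $p$ is. The theorem yields a classification of the admissible spaces.

\begin{cor}\label{cor:ri}
Let $Y$ be a rearrangement invariant quasi-Banach function space on $\R^N$ with the Fatou property, continuously embedded in $L^p+L^q$ for some $p,q$ as above. The following are equivalent.
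\begin{itemize}
\item[(i)] $|x|^{-N}\chi_{\{|x|<1\}}\notin Y$.
\item[(ii)] If $f_n,f\in L^1+L^q$, $\|Sf_n\|_Y\le1$ and $f_n\to f$ a.e., then $f_n\to f$ in distributions and $\|Sf\|_Y\le1$.
\end{itemize}
\end{cor}

The theorem of Pipher and Treil is the case $Y=L^1$. Statement (ii) also holds for every Lorentz space $L^{1,r}$ with $r<\infty$, and for the Orlicz space of $t/\log(e+t)$, which arises in products of $H^1$ and $\bmo$ functions \cite{BIJZ}. It fails for $L^{1,\infty}$ and for $t/\log^{1+\e}(e+t)$.

For the local square function $S_{\loc}$ no condition like \eqref{eq:apriori} is needed, and the hypotheses can be confined to an arbitrary measurable set.

\begin{thm}\label{thm:local}
Let $f_n\in L^1_{\loc}$ converge in distributions to $u$, and converge a.e.\ on a measurable set $E$ to a finite function $f$. Suppose that
\begin{equation}\label{eq:tail}
\liminf_{\la\to\infty}\ \la\,\liminf_{n\to\infty}|\{x\in E:S_{\loc}f_n(x)>\la\}|=0 .
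\end{equation}
\begin{itemize}
\item[(a)] If $u$ is a Radon measure, then the density of its absolutely continuous part equals $f$ a.e.\ on $E$.
\item[(b)] If $E$ is open and $f\in L^1_{\loc}(E)$, then $u=f$ in $E$.
\end{itemize}
\end{thm}

Pipher and Treil end their paper with a conjecture. Let $X$ be a Banach space continuously embedded in $L^1_{\loc}$ which is dual to a Banach space of functions $X_*$ under the natural pairing. They conjecture that if a bounded sequence in $X$ converges a.e.\ to $f$, then $f\in X$ and the sequence converges to $f$ weak-star. Theorem~\ref{thm:local} confirms this for a large class of spaces.

\begin{cor}\label{cor:conj}
The conjecture holds if $X_*$ contains the test functions and there is a function $w>0$ such that $\int (S_{\loc}f)\,w\,dx\le\|f\|_X$ for all $f\in X$.
\end{cor}

Every Banach function lattice $Y$ embeds in some $L^1(w)$ with $w>0$ \cite[\S71]{Z}. So the corollary covers the norms $\|f\|_X=\|S_{\loc}f\|_Y$, with no Muckenhoupt-type assumption on $Y$. In general, however, the conjecture is false, even for very regular spaces.

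\begin{thm}\label{thm:counter}
There are Banach spaces $X_*\subset L^2\subset X\subset L^1_{\loc}(\R^N)$, with continuous embeddings, such that:
\begin{itemize}
\item[(i)] $X=(X_*)^*$ under the absolutely convergent pairing $\int f\p\,dx$;
\item[(ii)] $X$ is a function lattice, $C_0^\infty$ is dense in both $X$ and $X_*$, and translations and $L^2$-normalized dilations of each coordinate are isometries of both;
\item[(iii)] some sequence in the unit ball of $X$ tends to $0$ a.e.\ and to $\chi_{[0,1)^N}$ weak-star.
\end{itemize}
\end{thm}

Weak tail conditions have a long history in the problem of recovering a single object from its pointwise limit. See \cite{A} for harmonic functions, \cite{AGY} for martingales, and \cite{K}, which extends work of Gevorkyan, for Haar series. There the condition is imposed on a maximal function or on a one-parameter square function. Theorem~\ref{thm:local}(a) may be viewed as a real-variable relative of the classical Khinchin--Ostrowski theorem. A precursor of Theorem~\ref{thm:counter} is the existence of spaces $L^1_\Lambda(\mathbb T)$ which are dual to quotients of $C(\mathbb T)$ but whose unit ball is not closed in measure; see \cite{G} and \cite[Example IV.4.12]{HWW}.

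The main difficulty is that we have information on only one level set of $Sf_n$ at a time. The distribution inequalities comparing product square and maximal functions (see \cite{LLWW}) involve all lower levels, and so lose this information. Our substitute for the logarithmic cutoff of \cite{JJ,PT} is Lemma~\ref{lem:JN}, a localized form of the inequality
\[
\|g\|_1\le C\|g\|_{\bmo}\,|\{g\ne0\}|
\]
for product $\bmo$. It rests on Lemma~\ref{lem:cover}, a covering lemma in the spirit of Journ\'e's \cite{J}.

Section~\ref{sec:def} fixes the notation and lists the standard facts that we use. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} contains the proofs of the corollaries and of Theorem~\ref{thm:counter}.

\section{Definitions}\label{sec:def}

Functions are real-valued, and we take Borel representatives of all sets and functions. A dyadic cube has generation $k$ if its side length $\ell(Q)$ is $2^{-k}$. A \emph{rectangle} is a product $R=Q_1\times\dots\times Q_d$ of dyadic cubes $Q_i\subset\R^{n_i}$; its generation is $\bk=(k_1,\dots,k_d)$. Let $E_k$ be the averaging operator over the cubes of generation $k$.

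\begin{defn}[Averaging and difference operators]
We treat two cases together.

In the \emph{dyadic case}, $P_k=E_k$ on each factor. Test functions are finite linear combinations of indicators of dyadic cubes, and distributions are linear functionals on them.

In the \emph{smooth case}, $P_k$ is convolution on $\R^{n_i}$ with $2^{kn_i}\phi_i(2^k\cdot)$, where $\phi_i\in C_0^\infty$ is even and $\int\phi_i=1$. The test functions are $C_0^\infty(\R^N)$.

In both cases $D_k=P_k-P_{k-1}$ and $D_\bk=D_{k_1}\otimes\dots\otimes D_{k_d}$.
\end{defn}

\begin{defn}[Square functions]
For $R$ of generation $\bk$ put
\[
c_R(f)=\Bigl(\frac1{|R|}\int_R|D_\bk f|^2\Bigr)^{1/2},\qquad
Sf=\Bigl(\sum_Rc_R(f)^2\chi_R\Bigr)^{1/2}.
\]
The local square function $S_{\loc}$ is defined in the same way, except that only generations $k_i\ge0$ are used and $P_{-1}$ is replaced by $0$.
\end{defn}

Let $\Delta_Q=\chi_Q(E_{k+1}-E_k)$ for $Q$ of generation $k$, and $\Delta_R=\Delta_{Q_1}\otimes\dots\otimes\Delta_{Q_d}$. In the dyadic case $Sf$ equals $S_\Delta f:=(\sum_R|\Delta_Rf|^2)^{1/2}$. We use the Littlewood--Paley inequality $\|S_\Delta f\|_r\approx\|f\|_r$ for $f\in L^r$, $1<r<\infty$, and the fact that $S$ and $S_{\loc}$ are of weak type $(1,1)$ when $d=1$.

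\begin{rem*}
In the smooth case $\|Sf\|_1$ is one of the usual norms on the product space $H^1$ of \cite{CF}. An a.e.\ limit of a bounded sequence in $H^1$ is integrable by Fatou's lemma, and $C_0^\infty$ is dense in the predual $\vmo$. This is why Corollary~\ref{cor:ri} with $Y=L^1$ contains the weak-star convergence theorem of \cite{PT}.
\end{rem*}

\begin{defn}[Dyadic product $\bmo$]
$\|g\|_{\bmo_\Delta}$ is the least $\la$ such that $\sum_{R\subset U}\|\Delta_Rg\|_2^2\le\la^2|U|$ for every set $U$ of finite measure.
\end{defn}

We need a reproducing formula with compactly supported kernels; the following construction is modeled on Rychkov's \cite{R}. Fix an integer $m\ge1$. In the smooth case let
\[
V_k=I-(I-P_k^2)^{m+1},\qquad
\wt D_k=(P_k+P_{k-1})\sum_{j=0}^m(I-P_k^2)^j(I-P_{k-1}^2)^{m-j}.
\]
In the dyadic case let $V_k=P_k$ and $\wt D_k=D_k$. In both cases $\wt D_kD_k=V_k-V_{k-1}$. Define $\wt D_\bk$, $\wt c_R$ and $\wt S$ from $\wt D_k$ as above. When working with $S_{\loc}$ we keep the conventions $k_i\ge0$, $P_{-1}=0$.

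The smooth $\wt D_k$ are convolutions with dilates of a $C_0^\infty$ function whose Fourier transform is $O(|\xi|^m)$ at the origin; the only exception is the local $\wt D_0$, whose $C_0^\infty$ kernel has no cancellation. Thus Littlewood--Paley theory gives $\|\wt Sh\|_r\le C\|h\|_r$ for $1<r<\infty$, and every test function satisfies
\begin{equation}\label{eq:decay}
\|\wt D_\bk\p\|_\infty\le C_\p\prod_i2^{-m\max(k_i,0)} .
\end{equation}
Both statements also hold in the dyadic case.

For $R$ of generation $\bk$ set $f_R=\wt D_\bk(\chi_RD_\bk f)$. This function is supported in a concentric dilate $AR$, where $A\ge1$ depends only on $m$ and the $\phi_i$, and
\begin{equation}\label{eq:pair}
\Bigl|\int f_Rh\Bigr|\le|R|\,c_R(f)\,\wt c_R(h).
\end{equation}
The sum of the $f_R$ over the generations with $-l<k_i\le l$ is $\bigotimes_i(V_l-V_{-l})f$, or $\bigotimes_iV_lf$ in the local version. Letting $l\to\infty$, we obtain
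\begin{equation}\label{eq:repr}
f=\sum_Rf_R .
\end{equation}
For $f\in L^1+L^q$, $1<q<\infty$, this holds in the norm of $L^1+L^q$, because the operators are uniformly bounded and converge on the dense subspace $L^q$. The local version holds in $L^1_{\loc}$ for $f\in L^1_{\loc}$. For a Radon measure it converges a.e.\ to the density of the absolutely continuous part.

For a set $H$ put
\[
H^\sharp=H\cup\bigcup\{AR:\ |R\cap H|>|R|/4\}.
\]
The strong maximal theorem gives $|H^\sharp|\le C|H|$.

\begin{defn}[Faces and edges]
For $J\subset\{1,\dots,d\}$ let $[x,y]_J$ be the point with coordinates $y_i$ for $i\in J$ and $x_i$ for $i\notin J$. If $x\in R$, the sets $\{[x,y]_J:y\in R\}$ are the \emph{faces} of $R$ through $x$. The face with $J=\{i\}$ is the $i$th \emph{edge}. Each face carries its own Lebesgue measure, and an edge \emph{lies in} a set if almost all of its points belong to the set. Put
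\[
Mh(x)=\sup_{R\ni x}\ \max_J\ \frac1{|R|}\int_R|h([x,y]_J)|\,dy,
\qquad H^*=\{M\chi_H>2^{-d-2}\}.
\]
\end{defn}

We allow $J=\emptyset$, so $H\subset H^*$. Let $M_i$ be the operator obtained by allowing only $J\subset\{i\}$, that is, the dyadic maximal operator in $x_i$. Then $M$ is dominated by the composition of the $M_i$ in any order. Hence $M$ is bounded on $L^r$ for $1<r\le\infty$, and $|H^*|\le C|H|$.

\section{Proof of the main results}\label{sec:proof}

The first lemma says that, for most points $x$, a rectangle is controlled by its edges through $x$. The center of a thin cross shows that some points must be excluded.

\begin{lem}\label{lem:cover}
Let $|W|<\infty$ and $0<\e<1$. There are sets $B$ and $W'$ with
\[
|B|\le C\e|W|,\qquad|W'|\le\e^{1-2^{d-1}}|W|,
\]
such that if $x\in R\setminus B$ and all $d$ edges of $R$ through $x$ lie in $W$, then $|R\cap W'|\ge|R|/2$.
\end{lem}

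\begin{proof}
Fix an index $j$ and $0<\eta<1$. We first construct a set $B_0$ with $|B_0|\le d\eta|W|$ and the following property.

\smallskip
$(*)$ \emph{Let $x\in R\setminus B_0$ and $i\ne j$, and let the $i$th and $j$th edges of $R$ through $x$ lie in $W$. Then through every point of this $j$th edge, the $i$th edge of $R$ lies in $\{M_j\chi_W>\eta\}$.}
\smallskip

Let $\ell_i(x)$ be the supremum of the side lengths of the $i$th edges through $x$ that lie in $W$, with $\ell_i(x)=0$ if there are none. By Fubini's theorem $\ell_j<\infty$ a.e. If $0<\ell_j(x)<\infty$, let $e(x)$ be the maximal $j$th edge through $x$ lying in $W$. Two such edges are equal or disjoint. For $i\ne j$ let $B^i$ be the set of those $x$ for which $e(x)$ is defined and
\[
|\{y\in e(x):\ell_i(y)\ge\ell_i(x)\}|\le\eta|e(x)|.
\]
For a maximal edge $e$, the set $B^i\cap e$ is contained in a countable nested union of sets $e\cap\{\ell_i\ge s\}$, each of measure at most $\eta|e|$. Hence $|B^i\cap e|\le\eta|e|$, and so $|B^i|\le\eta|W|$. Put $B_0=\{\ell_j=\infty\}\cup\bigcup_{i\ne j}B^i$.

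In the situation of $(*)$, the set $T=\{y\in e(x):\ell_i(y)\ge\ell(Q_i)\}$ has measure greater than $\eta|e(x)|$. If we take $y\in T$ and replace its $i$th coordinate by $z$, we get a point of $W$ for a.e.\ $z\in Q_i$. By Fubini's theorem, for a.e.\ $z\in Q_i$ the set $W$ has density greater than $\eta$ on the translate of $e(x)$ with $i$th coordinate $z$. This whole translate is then contained in $\{M_j\chi_W>\eta\}$, which proves $(*)$.

Now let $W_0=W$. For $j=1,\dots,d-1$ apply $(*)$ to $W_{j-1}$, with the index $j$ and $\eta=\e^{2^{j-1}}$. Call the exceptional set $B_j$, and let $W_j=\{M_j\chi_{W_{j-1}}>\eta\}$. By induction,
\[
|W_j|\le\e^{1-2^j}|W|,\qquad|B_j|\le d\e|W|.
\]
The sets $W'=W_{d-1}$ and $B=\bigcup_j\{M\chi_{B_j}>1/(2d)\}$ therefore have the required measures.

Let $x$ and $R$ be as in the statement. For $y\in R$ write $x^j=[x,y]_{\{1,\dots,j\}}$, so that $x^0=x$. Since $x\notin B$, at least half of the points $y\in R$ satisfy $x^{j-1}\notin B_j$ for all $j\le d-1$. For such $y$, property $(*)$ shows inductively that the edges of $R$ through $x^j$ with indices $j+1,\dots,d$ lie in $W_j$. In particular the $d$th edge through $x^{d-1}$, which is the $d$th edge through $y$, lies in $W'$. Thus $|R\cap W'|\ge|R|/2$.
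\end{proof}

In the next lemma $F$ is a set on which we have no pointwise information about $g$.

\begin{lem}\label{lem:JN}
Let $g\in L^q$, $2\le q<\infty$, with $\|g\|_{\bmo_\Delta}\le\la$, and let $F$ be any set. Then
\begin{equation}\label{eq:JN}
\int_{\{|g|>\la\}\setminus F^*}|g|\le C\la\,|\{|g|>\la\}\setminus F| .
\end{equation}
Consequently, for every function $f$,
\begin{equation}\label{eq:compare}
\int_{\R^N\setminus F^*}|g-f|\le C\int_{\R^N\setminus F}\min\{|g-f|,\la\}+C\int_{\{|f|>\la\}\setminus F}|f| .
\end{equation}
The constants depend only on the dimensions.
\end{lem}

\begin{proof}
We may assume that $\la=1$ and that $Z=\{|g|>1\}\setminus F$ has finite measure. Fix $t\ge2^{d+1}$ and apply Lemma~\ref{lem:cover} with $W=Z^*$ and $\e=t^{-2}$. Write $\widehat R$ for the rectangle whose sides are the parents of the sides of $R$. Let $U$ be the union of all $\widehat R$ with $|R\cap W'|\ge|R|/2$. With $r=2^d$ we have
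\[
|B|\le Ct^{-2}|Z|,\qquad|U|\le C|W'|\le Ct^{r-2}|Z| .
\]
Put $h=\sum_{R\subset U}\Delta_Rg$. The product John--Nirenberg inequality gives $\|h\|_r^r\le C|U|$. We recall the argument: for $w\ge0$ of norm one in $L^{(r/2)'}$,
\begin{align*}
\int(S_\Delta h)^2w&\le C\sum_{R\subset U}\|\Delta_Rg\|_2^2\,\frac1{|R|}\int_Rw\\
&\le C\int_0^\infty|U\cap\{Mw>s\}|\,ds=C\int_UMw\le C|U|^{2/r}.
\end{align*}

Suppose that $R_0\subset U$ and $R\not\subset U$. Then $R\not\subset R_0$, so the restriction of $\Delta_Rg$ to $R_0$ is independent of at least one of the variables. Summing over these $R$, we get
\begin{equation}\label{eq:box}
\sum_J(-1)^{|J|}(g-h)([x,y]_J)=0\qquad\text{for a.e.\ }(x,y)\in R_0\times R_0 .
\end{equation}
There are only countably many $R_0$. So for a.e.\ $x$, this identity holds for every $R_0\subset U$ containing $x$ and a.e.\ $y\in R_0$.

For a.e.\ $x\in Z$ and each $i$ there is a maximal $i$th edge through $x$ lying in $W$. Indeed, small edges lie in $W$ by the density theorem, and almost all slices of $W$ have finite measure. Let $R$ be the rectangle with these $d$ edges, and assume that $x\notin B\cup F^*$. Lemma~\ref{lem:cover} gives $\widehat R\subset U$.

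On each face of $\widehat R$ through $x$ with $J\ne\emptyset$, the set $Z$ has density at most $2^{-d-2}$. Otherwise the whole face would be contained in $W=Z^*$, and so would an edge of $\widehat R$ through $x$, contrary to maximality. The set $F$ obeys the same bound because $x\notin F^*$. Hence, for at least half of the points $y\in\widehat R$, we have $|g([x,y]_J)|\le1$ for all $J\ne\emptyset$. Averaging \eqref{eq:box} over these $y$ yields
\[
|g(x)|\le2^d+2^{d+1}Mh(x).
\]
It follows that
\[
|\{|g|>t\}\setminus F^*|\le|B|+Ct^{-r}\|h\|_r^r\le Ct^{-2}|Z| .
\]
For $1\le t<2^{d+1}$ the left side is at most $|Z|$. Integration in $t$ proves \eqref{eq:JN}.

To get \eqref{eq:compare}, use the pointwise inequality
\[
|g-f|\le3\min\{|g-f|,\la\}+3|f|\chi_{\{|f|>\la\}}+2|g|\chi_{\{|g|>2\la\}} .
\]
Apply \eqref{eq:JN} with $2\la$ to the last term, and note that $\{|g|>2\la\}$ is contained in $\{|g-f|>\la\}\cup\{|f|>\la\}$.
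\end{proof}

If we know only that $\|g\|_{\bmo_\Delta}\le C_1\la$ with $C_1\ge1$, then \eqref{eq:compare} still holds with $C$ replaced by $CC_1$.

We next truncate along a level set of the square function, as in \cite{CF}. The proof of (iii) follows the iteration idea of Treil \cite{T}.

\begin{lem}\label{lem:trunc}
Let $2\le q<\infty$ and $f\in L^1+L^q$. Let $G$ be a set such that $Sf\le\la$ on $G$ and $\chi_GSf\in L^q$. Call $R$ \emph{good} if $|R\cap G|\ge|R|/2$, and \emph{bad} otherwise. Then $g=\sum_{R\ \mathrm{good}}f_R$ converges unconditionally in $L^q$, and
\begin{itemize}
\item[(i)] $\|g\|_q\le C_q\|\chi_GSf\|_q$;
\item[(ii)] $g=f$ a.e.\ outside $\bigcup_{R\ \mathrm{bad}}AR$;
\item[(iii)] $\|g\|_{\bmo_\Delta}\le C\la$.
\end{itemize}
The same holds for $S_{\loc}$ and $f\in L^1_{\loc}$, with \textup{(iii)} replaced by $\|\chi_{Q_0}g\|_{\bmo_\Delta}\le C\la$ for every dyadic unit cube $Q_0\subset\R^N$.
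\end{lem}

\begin{proof}
For a finite family $\cF$ of good rectangles, \eqref{eq:pair} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
\sum_{R\in\cF}\Bigl|\int f_Rh\Bigr|\le2\int_G\Bigl(\sum_{R\in\cF}c_R(f)^2\chi_R\Bigr)^{1/2}\wt Sh .
\end{equation}
Duality and dominated convergence give the unconditional convergence and (i). Then (ii) follows from \eqref{eq:repr}.

For (iii), let $\chi=1$, or $\chi=\chi_{Q_0}$ in the local version. We claim that
\begin{equation}\label{eq:embed}
\|\wt S(\chi h)\|_1\le C\|S_\Delta h\|_1
\end{equation}
for every finite linear combination $h$ of product Haar functions.

First let $d=1$, and allow $h$ to take values in a Hilbert space. The dyadic atomic decomposition writes $h$ as a sum of functions $a$, each with mean zero and supported in a dyadic cube $Q$, such that $\sum|Q|^{1/2}\|a\|_2\le C\|S_\Delta h\|_1$. (As in the scalar case, one groups the cubes $I$ according to the largest $j$ with $|I\cap\{S_\Delta h>2^j\}|>|I|/2$, and then according to the maximal cubes of each group.)

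On a fixed large dilate of $Q$, the integral of $\wt S(\chi a)$ is at most $C|Q|^{1/2}\|a\|_2$, by the $L^2$ bound. Outside this dilate,
\[
\wt S(\chi a)(x)\le C\ell(Q)\|a\|_1\operatorname{dist}(x,Q)^{-n_1-1}.
\]
Indeed, if $\chi a=a$, this follows from $\int a=0$ and the support and smoothness of the kernels; in the dyadic case the left side is zero. If $\chi a\ne a$, we are in the local version, and either $\chi a=0$ or $Q\supset Q_0$. The left side is then zero, since only scales at most $1$ occur. This proves \eqref{eq:embed} for $d=1$.

For general $d$ we can write $\wt S(\chi h)=|T_1\cdots T_dh|$ and $S_\Delta h=|T'_1\cdots T'_dh|$, where $T_i$ and $T_i'$ are linear, Hilbert space valued operators acting only in $x_i$. The one-parameter estimate allows us to replace $T_i$ by $T'_i$ in the $L^1$ norm, one variable at a time. This proves the claim.

Now take $h=\sum_{R\in\cF}\Delta_R(\chi g)$, where $\cF$ is a finite family of rectangles contained in $U$. By \eqref{eq:dual} and \eqref{eq:embed},
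\[
\|h\|_2^2=\int g\,\chi h\le C\la\|S_\Delta h\|_1\le C\la|U|^{1/2}\|h\|_2,
\]
which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Fix $m>N/p$, a test function $\p$ supported in a cube $Q$, and $\la\ge1$. Let $K$ be the supremum in \eqref{eq:apriori}, and put
\[
\Om_n=\{Sf_n>\la\},\qquad\mu(\la)=\limsup_n|\Om_n|\le K\la^{-p}.
\]
Let $g_n$ be given by Lemma~\ref{lem:trunc}, applied to $f_n$ with $G=\R^N\setminus\Om_n$. Then $\|g_n\|_q^q\le C_qK\la^q$, and $g_n=f_n$ a.e.\ outside $\Om_n^\sharp$.

We first estimate $f_n-g_n$. A bad rectangle has $|R\cap\Om_n|>|R|/2$. Since $Sf_n\ge c_R(f_n)$ on $R$, this gives $c_R(f_n)\le(2K/|R|)^{1/p}$. Also, the bad rectangles of any one generation have total measure at most $2|\Om_n|$. By \eqref{eq:decay}, \eqref{eq:pair} and \eqref{eq:repr},
\begin{equation}\label{eq:bad}
\Bigl|\int(f_n-g_n)\p\Bigr|\le C_{\p,K}|\Om_n|\sum_{\bk\in\Z^d}\prod_i2^{k_in_i/p-m\max(k_i,0)}\le C'_{\p,K}|\Om_n| .
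\end{equation}
The constant does not depend on $\la$.

Next we compare $g_n$ with $f$. Let $Q_L=[-L,L]^N$, with $L\ge2$ so large that $Q\subset Q_{L/2}$, and put $F_n=\{|g_n|>\la\}\setminus Q_L$. Then $|F_n|\le C_qK$. Apply \eqref{eq:compare} to $g_n$, the set $F_n$, and the function equal to $f$ on $Q_L$ and to $g_n$ elsewhere. We obtain
\begin{equation}\label{eq:good}
\int_{Q\setminus F_n^*}|g_n-f|\le C\la|\Om_n|+C\int_{Q_L}\min\{|f_n-f|,\la\}+C\int_{\{|f|>\la\}}|f| .
\end{equation}
The middle term tends to $0$ as $n\to\infty$.

To treat $Q\cap F_n^*$, write $F_n=\bigcup_iF^i$, where $|x_i|_\infty>L$ on $F^i$. When $|x_i|_\infty\le L/2$,
\[
(M_i\chi_{F^i})^2\le M_i\chi_{F^i}\le(2/L)^{n_i}\int\chi_{F^i}\,dx_i .
\]
Applying the other $M_j$, which do not move $x_i$, gives $\int_Q(M\chi_{F^i})^2\le C_Q|F_n|/L$. So $|Q\cap F_n^*|\to0$ as $L\to\infty$, uniformly in $n$. Since the $g_n$ are bounded in $L^q$, the same is true of $\int_{Q\cap F_n^*}|g_n-f|$.

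Let $n\to\infty$ and then $L\to\infty$ in \eqref{eq:good}, and add \eqref{eq:bad}. The result is
\[
\limsup_n\Bigl|\int(f_n-f)\p\Bigr|\le C\|\p\|_\infty\Bigl(\la\mu(\la)+\int_{\{|f|>\la\}}|f|\Bigr)+C'_{\p,K}\,\mu(\la).
\]
Taking the lower limit as $\la\to\infty$ proves (a).

(b) For any two sequences of indices $a_j,b_j\to\infty$, the functions $f_{a_j}-f_{b_j}$ satisfy the hypotheses of (a) with $f=0$ and $\gamma=0$, because $S$ is sublinear. Hence $\int f_n\p$ is a Cauchy sequence for every test function $\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first observe that we may magnify by $2^l$ for any integer $l\ge0$. Let $S_{(l)}$ be the local square function started at generation $l$ instead of $0$. In each variable $P_l=D_0+\dots+D_l$. The average of a nonnegative function over a cube of generation $l$ is at most $2^{ln_i}$ times its average over any ancestor of generation between $0$ and $l$. Hence $S_{(l)}f\le C_lS_{\loc}f$ pointwise, and \eqref{eq:tail} holds for $S_{(l)}$. The magnification turns $S_{(l)}$ into $S_{\loc}$.

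Both assertions are local and \eqref{eq:tail} passes to subsets, so we may assume that $E$ is bounded and $f\in L^1(E)$. The integer $m$ and the magnification will be fixed below, independently of $\la$. Put
\[
\Om_n=\{x\in E:S_{\loc}f_n(x)>\la\},\qquad\mu(\la)=\liminf_n|\Om_n| .
\]
For a given $\la$, pass to a subsequence along which $|\Om_n|\to\mu(\la)$. Let $g_n$ be given by Lemma~\ref{lem:trunc} with $G=E\setminus\Om_n$ and $q=2$.

For a dyadic unit cube $Q_0$ let $F=(4AQ_0\setminus E)^\sharp$. If $AR$ meets $Q_0$, then $R\subset4AQ_0$. If in addition $R$ is bad, then more than a quarter of it belongs to $4AQ_0\setminus E$ or more than a quarter belongs to $\Om_n$. Thus
\begin{equation}\label{eq:support}
Q_0\cap AR\subset F\cup\Om_n^\sharp\qquad\text{for every $R$ that is bad for $f_n$.}
\end{equation}
So $g_n=f_n$ a.e.\ on $Q_0\setminus(F\cup\Om_n^\sharp)$. Note that $Q_0\setminus F\subset E$. Applying \eqref{eq:compare} to $\chi_{Q_0}g_n$ and $\chi_{Q_0\cap E}f$, we get
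\begin{equation}\label{eq:loc}
\limsup_n\int_{Q_0\setminus F^*}|g_n-f|\le C\la\mu(\la)+C\int_{E\cap\{|f|>\la\}}|f| .
\end{equation}

(a) Take $m=1$, and let $v$ be the density of the absolutely continuous part of $u$. If the assertion fails, we may shrink $E$ so that $|E|>0$ and $|v-f|\ge c>0$ on $E$. We have $|F^*|\le C|4AQ_0\setminus E|$. By magnifying near a density point of $E$ we can therefore find $Q_0$ with $|F^*|\le1/2$.

Pass to a further subsequence along which each rectangle is eventually good or eventually bad, and let $\cG$ be the family of eventually good ones. Consider the vectors $(\chi_RD_\bk f_n)_{R\ \mathrm{good}}$ in the Hilbert space $\bigoplus_RL^2(R)$. Their squared norms are at most $2\la^2|E|$, and each component converges because $f_n\to u$. Hence they converge weakly to $(\chi_RD_\bk u)_{R\in\cG}$. The map $(b_R)\mapsto\sum_R\wt D_\bk b_R$ is bounded into $L^2$, by the $L^2$ bound for $\wt S$. Therefore
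\[
g_n\to g:=\sum_{R\in\cG}u_R\qquad\text{weakly in }L^2 .
\]
Let $\Om=\liminf_n\Om_n^\sharp$, so that $|\Om|\le C\mu(\la)$. By \eqref{eq:support}, each $u_R$ with $R\notin\cG$ vanishes on $Q_0\setminus(F\cup\Om)$. By \eqref{eq:repr} for $u$, we have $g=v$ a.e.\ on this set. Weak lower semicontinuity now gives
\[
c\bigl(\tfrac12-C\mu(\la)\bigr)\le\int_{Q_0\setminus(F^*\cup\Om)}|g-f|\le\liminf_n\int_{Q_0\setminus F^*}|g_n-f| .
\]
This contradicts \eqref{eq:loc} when $\la\to\infty$ along a sequence with $\la\mu(\la)\to0$.

(b) Let $\p$ be a test function supported in $E$. In the smooth case, the Banach--Steinhaus theorem shows that near $\overline E$ the $f_n$ are uniformly bounded distributions of some finite order $s$; take $m>N+s$. Magnify so that $4AQ_0\subset E$ for each of the finitely many dyadic unit cubes $Q_0$ meeting the support of $\p$. For these cubes \eqref{eq:loc} holds with $F=\emptyset$.

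The rectangles which contribute to $\int(f_n-g_n)\p$ are bad and contained in $E$, so they satisfy $|R\cap\Om_n|>|R|/2$. They also satisfy $c_R(f_n)\le C\prod_i2^{k_i(n_i+s)}$. (In the dyadic case only finitely many rectangles can contribute, and $c_R(f_n)$ is bounded in $n$ for each of them.) As in \eqref{eq:bad}, it follows that $|\int(f_n-g_n)\p|\le C|\Om_n|$ with $C$ independent of $\la$. Together with \eqref{eq:loc} this gives, for $\la\ge1$,
\[
\Bigl|\langle u,\p\rangle-\int f\p\Bigr|\le C\la\mu(\la)+C\int_{E\cap\{|f|>\la\}}|f| .
\]
The lower limit of the right side as $\la\to\infty$ is zero.
\end{proof}

\section{Sharpness and the conjecture}\label{sec:sharp}

The examples are built from one sequence. On $\R$ let
\[
s_j=2^j\sum_{0\le l<4^j}\chi_{[l4^{-j},\ l4^{-j}+8^{-j})} .
\]
The support of $s_j$ has measure $2^{-j}$, so $s_j\to0$ a.e. For every interval $I$,
\[
\Bigl|\int_I(s_j-\chi_{[0,1)})\Bigr|\le\min\{2^j|I|,\ 2\cdot4^{-j}\}\le(2^{1-j}|I|)^{1/2}.
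\]
On a Euclidean space of any dimension, let $\sigma_j$ and $\sigma$ be the tensor powers of $s_j$ and $\chi_{[0,1)}$. Then $\|\sigma_j\|_1=1$, $\sigma_j\to0$ a.e., and
\begin{equation}\label{eq:boxes}
\sup_\Pi|\Pi|^{-1/2}\Bigl|\int_\Pi(\sigma_j-\sigma)\Bigr|\to0,
\end{equation}
where $\Pi$ runs over all products of bounded intervals. In particular $\sigma_j\to\sigma$ in distributions.

\begin{proof}[Proof of Corollary~\ref{cor:ri}]
Assume (i), and let $f_n$ be as in (ii). Then \eqref{eq:apriori} holds. By Helly's theorem, every subsequence has a further subsequence along which $|\{Sf_n>\la\}|$ converges for all $\la\ge1$. If $\gamma>0$ for this subsequence, then the decreasing rearrangements satisfy $\liminf_n(Sf_n)^*(t)\ge c/t$ for some $c>0$ and all small $t$. By the Fatou property this contradicts (i). Hence $\gamma=0$, and Theorem~\ref{thm:main} shows that $f_n\to f$ in distributions. It follows that $c_R(f_n)\to c_R(f)$ for every $R$. So $Sf\le\liminf_nSf_n$, and $\|Sf\|_Y\le1$.

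Now suppose that (i) fails. By the quasi-triangle inequality, the norm in $Y$ of the indicator of a large ball is bounded by a power of its radius. Summing over annuli, we find that
\begin{equation}\label{eq:majorant}
\min\{|x|^{-N},|x|^{-N/r}\}\in Y\qquad\text{for some }0<r<1 .
\end{equation}
Fix an integer $\kappa>N/r$. Let $\nu_i\ne0$ be a finite combination of point masses on $\mathbb N^{n_i}$ which annihilates the polynomials of degree at most $\kappa$. Let $\psi_i\ne0$ be a test function vanishing outside $[0,1)^{n_i}$. Put
\[
a_j=\nu_1*\sigma_j\ \text{ on }\R^{n_1},\qquad b=\bigotimes_{i\ge2}(\nu_i*\psi_i),\qquad f_j=a_j\otimes b .
\]
Then $f_j\to0$ a.e., while in distributions $f_j$ tends to a nonzero bounded function.

By the cancellation, the one-parameter square functions of $a_j$ and of $\nu_i*\psi_i$ are $O(|x_i|^{-\kappa})$ at infinity, uniformly in $j$. Thus $Sb\in L^1\cap L^r$. Using also the weak type $(1,1)$, we see that $Sa_j$ is bounded in $L^{1,\infty}\cap L^{r,\infty}$. Since $Sf_j=Sa_j\otimes Sb$, Fubini's theorem gives
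\[
|\{Sf_j>\la\}|\le C\min\{\la^{-1},\la^{-r}\},\qquad\la>0 .
\]
By \eqref{eq:majorant} the functions $Sf_j$ are bounded in $Y$, so (ii) fails.
\end{proof}

\begin{rem*}
The same estimate holds for $S_{\loc}f_j$. Multiplying $f_j$ by constants shows that the bound in Theorem~\ref{thm:main}(a) is sharp up to the value of $C$, and that the zero in \eqref{eq:tail} cannot be replaced by any positive upper bound.

For $d\ge2$ one cannot allow $q=\infty$ in Theorem~\ref{thm:main}. Say $d=2$. Take test functions $a_n$ which tend to $0$ a.e.\ but not in distributions, and a test function $\psi$ equal to $1$ near the origin. The function $h_n=l^{-1}\sum_{j=1}^l\psi(2^{-j-n}\cdot)$ equals $1$ on a ball of radius $c2^n$, and $\|Sh_n\|_\infty\le Cl^{-1/2}$. If $l=l(n)$ is large enough, then $\|S(a_n\otimes h_n)\|_\infty\le1$ and so $\gamma=0$, but the conclusion fails.
\end{rem*}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
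Let $f_n$ be bounded in $X$ with $f_n\to f$ a.e., and let $u\in X$ be a weak-star cluster point. Since the $f_n$ are bounded in $L^1_{\loc}$, convergence in distributions can be checked on countably many test functions. So a subsequence tends to $u$ in distributions. Along it, for $E=\{w>1/j\}$, Fatou's lemma gives
\[
\int_0^\infty\liminf_n|\{x\in E:S_{\loc}f_n(x)>\la\}|\,d\la\le j\sup_n\|f_n\|_X<\infty .
\]
This implies \eqref{eq:tail}. By Theorem~\ref{thm:local}(a), $u=f$ a.e.\ on $E$ for every $j$. Thus $f\in X$, and $f$ is the only weak-star cluster point of the bounded sequence $f_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\sigma_j$ and $\sigma$ on $\R^N$. Let $\mathcal T$ be the group of isometries of $L^2$ generated by the translations and the normalized dilations of each coordinate. Let $\cK$ consist of the unit ball of $L^2$ together with all functions $k$ such that $|k|\le T\sigma_j$ for some $T\in\mathcal T$ and some $j$. The supremum in \eqref{eq:boxes} is invariant under $\mathcal T$. Hence $\int_\Pi|k|\le C|\Pi|^{1/2}$ for all $k\in\cK$.

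We claim that $\cK$ is compact and metrizable in the vague topology of measures. Since it is bounded in $L^1_{\loc}$, we need only show that a vague limit $\nu$ of functions $k_n$ with $|k_n|\le T_n\sigma_{j_n}$ belongs to $\cK$. After passing to a subsequence, there are three cases.
\begin{itemize}
\item If $j_n\to\infty$, then $T_n(\sigma_{j_n}-\sigma)\to0$ vaguely by \eqref{eq:boxes}. So $|\nu|$ is dominated by a weak $L^2$ limit point of $T_n\sigma$, and $\nu$ is in the unit ball of $L^2$.
\item If $j_n=j$ and $T_n\to T$ in $\mathcal T$, then $|\nu|\le T\sigma_j$.
\item If $j_n=j$ and $T_n$ leaves every compact subset of $\mathcal T$, then $T_n\sigma_j\to0$ in $L^1_{\loc}$ and $\nu=0$.
\end{itemize}
This proves the claim.

For measurable $\p$ and $f$ put
\[
\|\p\|_*=\sup_{k\in\cK}\int|k\p|,\qquad\|f\|_X=\sup_{\|\p\|_*\le1}\int|f\p| .
\]
These are complete lattice norms, invariant under $\mathcal T$. We have $\|\p\|_*\ge\|\p\|_2$, and $\|\p\|_*<\infty$ if $\p$ is bounded with compact support. Let $X=\{f:\|f\|_X<\infty\}$, and let $X_*$ be the closure of $C_0^\infty$ in the norm $\|\cdot\|_*$. The stated embeddings follow, and $\cK$ is contained in the unit ball of $X$. Each $f\in X$ defines a functional on $X_*$ of norm at most $\|f\|_X$, and this functional determines $f$.

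Conversely, let $\Lambda\in(X_*)^*$. The map sending $\p$ to the function $k\mapsto\int k\p$ embeds $X_*$ isometrically in $C(\cK)$. By the Hahn--Banach and Riesz theorems there is a signed measure $\rho$ on $\cK$ with $\|\rho\|=\|\Lambda\|$ and
\[
\Lambda\p=\int_\cK\Bigl(\int k\p\,dx\Bigr)d\rho(k).
\]
Represent each $k$ by the upper limit of a fixed sequence of its mollifications, so that $k(x)$ is jointly measurable. By Fubini's theorem, $f=\int_\cK k\,d\rho(k)$ represents $\Lambda$, and $\|f\|_X\le\|\rho\|$. This proves (i).

Every element of $\cK$ belongs to $L^2$, so the closed sets $\cK_l=\{k\in\cK:\|k\|_2\le l\}$ exhaust $\cK$. The function $\int_{\cK_l}k\,d\rho(k)$ is in $L^2$, and its distance from $f$ in $X$ is at most $|\rho|(\cK\setminus\cK_l)$, which tends to $0$. Thus $L^2$, and hence $C_0^\infty$, is dense in $X$. This completes the proof of (ii).

Finally, $\sigma_j\in\cK$, $\sigma_j\to0$ a.e., and $\int\sigma_j\p\to\int\sigma\p$ for all $\p\in C_0^\infty$. By density the last relation holds for all $\p\in X_*$, which is (iii).
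\end{proof}

\end{document}
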